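\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title{A short proof of Chae's Liouville theorems for the steady
Euler and Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chae proved that a smooth steady Navier-Stokes flow in $\R^3$ which
tends to zero at infinity and satisfies $\Delta v\in L^{6/5}$ is
trivial. We give a short proof by truncation, in which the only tools
beyond integration theory are two Sobolev inequalities. It needs no
decay theorem for the pressure, no singular integrals, no elliptic
equation or maximum principle for the head pressure, and no Sard
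theorem. We also give short proofs of the two companion theorems, on
the Euler equations with a single signed perturbation and on the
self-similar Euler equations.

\medskip
\noindent{\bf keywords:} steady Navier-Stokes equations, Liouville
theorem, head pressure, truncation
\end{abstract}

\section{Main theorems}

The subject of this note is the system
\begin{equation}\label{main}
\left\{
\begin{aligned}
&(v\cdot\nabla)v=-\nabla p+\Phi(v),\\
&\dv v=0
\end{aligned}
\right.
\end{equation}
for a velocity $v$ and a pressure $p$ on $\R^N$. We write
$$
Q=p+\frac12|v|^2
$$
for the head pressure, and $\omega=\curl v$ when $N=3$. Chae
\cite{cha11, cha14} proved vanishing theorems for three choices of the
perturbation $\Phi$. The three theorems below are his, with slightly
weaker hypotheses in the first two, and our contribution lies in the
proofs. The principal one is Theorem \ref{thm3}, on the Navier-Stokes
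equations. Its proof uses only the opening paragraphs of Section 2, and
can be read without the other two.

\subsection{The case of a single signed perturbation}

Let $N\geq2$, and let $\Phi:\R^N\to\R^N$ be continuous with
\begin{equation}\label{sign}
\Phi(\xi)\cdot\xi\neq0\quad\mbox{for all }\xi\neq0.
\end{equation}
As $\R^N\setminus\{0\}$ is connected, $\Phi(\xi)\cdot\xi$ keeps one
sign. The model case is the damping $\Phi(v)=-v$.

\begin{theorem}\label{thm1}
Assume \eqref{sign}, and let $(v,p)\in C^1(\R^N)$ solve \eqref{main}.
If $v\in L^q(\R^N)$ and $p\in L^{q/2}(\R^N)$ for some $q\in[3,\infty)$,
then $v=0$.
\end{theorem}

\noindent{\em Remark 1.1 } The range in \cite{cha11} is
$q\geq\frac{3N}{N-1}$. There the energy equation is multiplied by
powers of the positive and negative parts of $Q$, with exponents
adjusted to $q$ and $N$. We follow the same plan with one truncation in
place of these powers. A related multiplier, based on $\arctan Q$, is
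used by De Nitti, Niebel and Yang \cite{dny} for damped flows in
$L^2(\R^2)$.

\subsection{The case $\Phi(v)=av+b(x\cdot\nabla)v$, $b\neq0$}

For real constants $a$ and $b\neq0$ consider, in $\R^3$,
\begin{equation}\label{ss}
\left\{
\begin{aligned}
&(v\cdot\nabla)v=-\nabla p+av+b(x\cdot\nabla)v,\\
&\dv v=0.
\end{aligned}
\right.
\end{equation}
Profiles of self-similar blow-up for the Euler equations satisfy a
system of this form.

\begin{theorem}\label{thm2}
Let $(v,p)\in C^1(\R^3)$ solve \eqref{ss}. Assume that
$\nabla v\in L^\infty(\R^3)$, and that for some $q_0>0$ we have
$\omega\in L^q(\R^3)$ whenever $0<q<q_0$. Then $v$ is the gradient of a
harmonic function. If in addition $v(x)\to0$ as $|x|\to\infty$, then
$v=0$.
\end{theorem}

\noindent{\em Remark 1.2 } The proof in \cite{cha11, cha14} is an $L^q$
estimate with cut-offs. We use instead one change of variables along
the flow of $v-bx$. This is a steady version of Chae's earlier argument
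with particle trajectories \cite{cha07}, and the idea is his. No decay
of $v$ is needed, because the field $v-bx$ is globally Lipschitz.

\subsection{The case $\Phi(v)=a\Delta v$, $a\neq0$}

Replacing $(v,p)$ by $(v/a,p/a^2)$, we arrive at the steady
Navier-Stokes equations in $\R^3$,
$$
(NS)\left\{
\begin{aligned}
&(v\cdot\nabla)v=-\nabla p+\Delta v,\\
&\dv v=0,
\end{aligned}
\right.
$$
which we supplement with the condition
\begin{equation}\label{decay}
v(x)\to0\quad\mbox{as }|x|\to\infty.
\end{equation}
The Liouville problem asks whether \eqref{decay} and $\nabla v\in L^2$
force $v=0$. Galdi \cite[Theorem X.9.5]{gal} gave a positive answer for
$v\in L^{9/2}$. Chae's condition, in contrast to this one, scales like
the Dirichlet integral.

\begin{theorem}\label{thm3}
If a smooth solution of (NS) satisfies \eqref{decay} and
$\Delta v\in L^{6/5}(\R^3)$, then $v=0$.
\end{theorem}

\noindent{\em Remark 1.3 } The proof in \cite{cha11, cha14} starts from
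the Calder\'on-Zygmund inequality and from Galdi's theorem that $p$ has
a limit at infinity. It then uses the equation for $\Delta p$ to show
that $Q\leq0$, and integrates over level sets selected by Sard's
theorem. The simplest later proof that we know of is due to Lerner
\cite{ler}. He deduces the theorem from the identity
$\Delta Q=|\omega|^2+v\cdot\nabla Q$ and the criterion
$\Delta Q\in L^1$, whose proof again rests on the decay of $Q$ and on
Sard's theorem.

\medskip
\noindent{\em Remark 1.4 } Our starting point, that $v\cdot\nabla Q$
integrates to zero over a bounded region enclosed by a level set of
$Q$, is known. It occurs in \cite{cha11}, in Chae and Wolf
\cite[proof of Theorem 1.2]{cw}, and in Kozono, Terasawa and Wakasugi
\cite{ktw}, where it removes the drift term from the elliptic equation
for $Q$. We observe that this cancellation suffices by itself, so that
no second order equation for $Q$ or $p$ is needed. Moreover, if the
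levels are measured from the mean of $Q$ on a large ball, nothing has
to be known about a limit of $Q$ at infinity.

\section{Proof of the main theorems}

For $\eps>0$ let
$$
T_\eps(s)=\sign(s)\max\{|s|-\eps,0\}
$$
be the usual truncation of Stampacchia. We recall
(\cite[Section 4.2]{eg}) that for $f\in C^1(\R^N)$ and $c\in\R$ the
function $T_\eps(f)$ is locally Lipschitz, and
\begin{equation}\label{chain}
\nabla T_\eps(f)=\mathbf 1_{\{|f|>\eps\}}\nabla f\ \mbox{ a.e.},
\qquad
\nabla f=0\ \mbox{ a.e. on }\{f=c\}.
\end{equation}
Let $B_R=\{|x|<R\}$. Fix $\sigma\in C_0^\infty(B_2)$ with
$0\leq\sigma\leq1$ and $\sigma=1$ on $B_1$, and put
$\sigma_R(x)=\sigma(x/R)$.

The scalar product of \eqref{main} with $v$ is
$v\cdot\nabla Q=v\cdot\Phi(v)$. Since $\dv v=0$, we also have
$\int v\cdot\nabla\big(\sigma_RT_\eps(Q-c)\big)\,dx=0$. Therefore, for
all $c\in\R$ and $\eps,R>0$,
\begin{equation}\label{key}
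\int_{\{|Q-c|>\eps\}}\sigma_R\,v\cdot\Phi(v)\,dx
=-\int_{\R^N}T_\eps(Q-c)\,v\cdot\nabla\sigma_R\,dx.
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{thm1} }
Take $c=0$ in \eqref{key}. Since $q\geq3$,
$$
|T_\eps(Q)|\,|v|\leq\eps^{-\frac{q-3}2}|Q|^{\frac{q-1}2}|v|
\leq\eps^{-\frac{q-3}2}\big(|p|+|v|^2\big)^{\frac q2}\in L^1(\R^N),
$$
so the right side of \eqref{key} is $O(1/R)$. The integrand on the left
has one sign. Letting $R\to\infty$, we find that $v\cdot\Phi(v)=0$ a.e.
on $\{|Q|>\eps\}$ for every $\eps>0$. On $\{Q=0\}$ we have
$v\cdot\Phi(v)=v\cdot\nabla Q=0$ a.e. by \eqref{chain}. Thus
$v\cdot\Phi(v)=0$ a.e. in $\R^N$, and \eqref{sign} gives $v=0$.
$\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{thm2} }
The field $w=v-bx$ is $C^1$ and globally Lipschitz, with $\dv w=-3b$.
Its flow $X_t$, $t\in\R$, consists of $C^1$ diffeomorphisms of $\R^3$
with Jacobian $e^{-3bt}$. The curl of \eqref{ss} is
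$(w\cdot\nabla)\omega=F$, where $F=(\omega\cdot\nabla)v+(a+b)\omega$.
In other words,
\begin{equation}\label{ode}
\frac d{dt}\,\omega(X_t(x))=F(X_t(x)).
\end{equation}
We have $|F|\leq M|\omega|$ with $M=\|\nabla v\|_{L^\infty}+|a+b|$, so
$|\omega(X_t(x))|\geq e^{-M|t|}|\omega(x)|$ by Gronwall's lemma. Choose
$q\in(0,q_0)$ with $qM<3|b|$, and $t=-\sign b$. Then
$$
\int_{\R^3}|\omega|^q\,dx
=e^{3|b|}\int_{\R^3}|\omega(X_t(x))|^q\,dx
\geq e^{3|b|-qM}\int_{\R^3}|\omega|^q\,dx.
$$
The integral is finite, so $\omega=0$. Hence $v=\nabla h$ with
$\Delta h=\dv v=0$. If $v$ tends to zero at infinity, its components
vanish by Liouville's theorem for harmonic functions.

Equation \eqref{ode} is immediate for $v\in C^2$. For $v\in C^1$ the
curl is taken in the sense of distributions, and reads
$-\int\omega\dv(\psi w)\,dx=\int\psi F\,dx$ for $\psi\in C^1_0(\R^3)$.
The function $\psi_t=e^{3bt}\psi\circ X_{-t}$ satisfies
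$\partial_t\psi_t=-\dv(\psi_tw)$, and therefore
$$
\frac d{dt}\int\psi\,(\omega\circ X_t)\,dx
=\frac d{dt}\int\psi_t\,\omega\,dx
=\int\psi_t\,F\,dx=\int\psi\,(F\circ X_t)\,dx.
$$
As $\psi$ is arbitrary and $\omega$, $F$ are continuous, \eqref{ode}
follows in this case too. $\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{thm3} }
We use the Sobolev inequalities (\cite[Section 4.5]{eg})
$$
\|f\|_{L^6(\R^3)}\leq C\|\nabla f\|_{L^2(\R^3)},\qquad
\|g-g_B\|_{L^2(B)}\leq C\|\nabla g\|_{L^{6/5}(B)}.
$$
Here $f$ is Lipschitz with compact support, $g$ is smooth, $g_B$ is the
mean of $g$ on a ball $B\subset\R^3$, and $C$ is an absolute constant.
Below, $C$ may depend on $v$, but not on $\eps$ or $R$. We compute
$\int v\cdot\Delta v\,dx$ in two ways.

\medskip
\noindent{\em Truncation of $v$. }
By \eqref{decay}, each $T_\eps(v_j)$ has compact support. Hence
\begin{equation}\label{trunc}
\int_{\R^3}|\nabla T_\eps(v_j)|^2\,dx
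=-\int_{\R^3}T_\eps(v_j)\,\Delta v_j\,dx
\leq C\|\Delta v\|_{L^{6/5}}\|\nabla T_\eps(v_j)\|_{L^2}.
\end{equation}
So $\|\nabla T_\eps(v_j)\|_{L^2}$, and with it $\|T_\eps(v_j)\|_{L^6}$,
is bounded independently of $\eps$. By \eqref{chain} and monotone
convergence, $\nabla v\in L^2$ and $v\in L^6$. In particular
$|v|\,|\Delta v|\in L^1$, and the equality in \eqref{trunc} gives, as
$\eps\to0$,
\begin{equation}\label{energy}
\int_{\R^3}v\cdot\Delta v\,dx=-\int_{\R^3}|\nabla v|^2\,dx.
\end{equation}

\medskip
\noindent{\em Truncation of $Q$. }
The first equation of (NS) says that $\nabla Q=\Delta v+v\times\omega$.
Let $R\geq1$, and let $c_R$ be the mean of $Q$ on $B_{2R}$. By the
Sobolev and H\"older inequalities,
$$
\|Q-c_R\|_{L^2(B_{2R})}
\leq C\Big(\|\Delta v\|_{L^{6/5}}
+\|v\|_{L^6}\|\omega\|_{L^2}|B_{2R}|^{1/6}\Big)\leq CR^{1/2}.
$$
Since $|T_\eps(s)|\leq s^2/\eps$, the identity \eqref{key} with
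$\Phi(v)=\Delta v$ yields
\begin{equation}\label{flux}
\left|\int_{\{|Q-c_R|>\eps\}}\sigma_R\,v\cdot\Delta v\,dx\right|
\leq\frac C{\eps R}\,\|Q-c_R\|^2_{L^2(B_{2R})}\sup_{|x|\geq R}|v|
\leq\frac C\eps\sup_{|x|\geq R}|v|.
\end{equation}
Take $\eps=1/k$, and $R=R_k\geq k$ so large that the supremum is at
most $1/k^2$. The right side of \eqref{flux} then tends to zero. Along
a subsequence, $c_{R_k}$ converges to some $c\in[-\infty,\infty]$. If
$Q(x)\neq c$, then eventually $|Q(x)-c_{R_k}|>1/k$ and
$\sigma_{R_k}(x)=1$. On $\{Q=c\}$ we have
$v\cdot\Delta v=v\cdot\nabla Q=0$ a.e. by \eqref{chain}. Dominated
convergence in \eqref{flux} therefore gives
$$
\int_{\R^3}v\cdot\Delta v\,dx=0.
$$
Comparing with \eqref{energy}, we get $\nabla v=0$, and $v=0$ by
\eqref{decay}. $\square$

\bigskip
\noindent{\em Remarks after the proof of Theorem \ref{thm3}: }
(i) The earlier proofs take as given that, for a smooth solution of
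(NS) with \eqref{decay} and $\nabla v\in L^2$, the pressure tends to a
constant $c$ at infinity \cite[Theorem X.5.1]{gal}. If we grant this as
well, the second half of our proof shrinks to one line. The function
$T_\eps(Q-c)$ has compact support, so that
$$
0=\int_{\R^3}v\cdot\nabla T_\eps(Q-c)\,dx
=\int_{\{|Q-c|>\eps\}}v\cdot\Delta v\,dx
\longrightarrow\int_{\R^3}v\cdot\Delta v\,dx\quad\mbox{as }\eps\to0.
$$
The means $c_R$ serve only to make the proof independent of that
theorem.

(ii) We never took the divergence of the momentum equation, so a force
does no harm. Let $(v,p)$ be a smooth solution of \eqref{main} in
$\R^3$ with $\Delta v+f$ in place of $\Phi(v)$. If \eqref{decay} holds
and $\Delta v,f\in L^{6/5}$, the same proof gives \eqref{energy} and
$\int v\cdot(\Delta v+f)\,dx=0$. This is the energy equality
$\int|\nabla v|^2\,dx=\int f\cdot v\,dx$.

\end{document}
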